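\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\re}{\mathrm{re}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\blam}{\boldsymbol{\lambda}}
\newcommand{\Ib}{\mathcal{I}_{\bbe|\blam}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\EndPf}{\hfill$\square$\medskip}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{\bf Optimal error bounds and second-order accurate effect sizes for Wald tests with generalized linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

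\begin{document}
\maketitle

\begin{abstract}
Cochran, Yuan and Rathouz proposed effect sizes for planning Wald tests in generalized linear models (GLMs) from second moments. They bounded the relative error in the non-centrality parameter by $\cO(\delta_\kappa+\delta_\beta)$ for one measure and $\cO(\delta_\beta)$ for another, as the adjustor effects $\delta_\kappa$ and predictor effects $\delta_\beta$ both vanish. We strengthen this in three ways. First, we replace the first bound by an inequality that holds at every effect size and has the best possible constant. Second, we give a second-moment effect size with relative error $\cO(\delta_\beta^2)$ in every GLM, with adjustors of any strength. This rate is optimal, and we find the sharp constant for logistic and Poisson regression. Third, we turn to the actual rejection probability, which even the exact non-centrality parameter generally predicts only to order $\delta_\beta$. We give a sample size rule that attains the target power up to $o(\delta_\beta)$ in broad classes of designs, without knowledge of skewness. We identify the one term that obstructs this accuracy in other designs and show that no effect size of this kind can remove it.
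\end{abstract}

\section{Introduction}

A power and sample size (PSS) calculation has to be made before there are data, so it is most useful when it asks for little. In linear regression, one partial $R^2$ is enough \citep{gatsonis}. In a generalized linear model (GLM), the information in an observation depends on its mean. Power then depends on the shape of the covariate distribution and on the strength of the adjustors.

Most methods meet this difficulty by asking for the whole covariate distribution. This is so for the early formulas for logistic and Poisson regression \citep{whittemore,signorini} and for general methods based on score and Wald tests \citep{self,shieh,lyles,tang}. With the same information one can go beyond the usual non-central $\chi^2$ approximation. Expansions of local power to order $n^{-1/2}$ were derived by \citet{hayakawa} and worked out for GLMs by \citet{cordeiro}. These expansions treat covariates as fixed and, as \citet{lemonte} point out, were developed for continuous outcomes.

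\citet{cochran} took a different route, with two effect sizes that involve only second moments. Let $\delta_\beta$ and $\delta_\kappa$ scale the predictor and adjustor coefficients, and let both tend to zero. Their Theorem~1 says that the first measure approximates the non-centrality parameter with relative error $\cO(\sqrt M\{\delta_\kappa+\delta_\beta\})$, where $M$ describes the variation of the GLM weight. Their Theorem~2 gives $\cO(\delta_\beta)$ for the second measure. Their simulations trace much of the error to skewness of the predictor, which they suggest cannot be corrected without higher moments. \citet{yuan} carry the measures and the same error analysis over to quasi-likelihood models.

In this paper, we determine how accurate such calculations can be. Theorem~\ref{thm:phi} is the optimal, non-asymptotic form of Theorem~1 of \citet{cochran}. It shows that the linear rate cannot be improved for their first measure. Theorems~\ref{thm:second} and~\ref{thm:sharp} show that a different second-moment measure has a quadratic rate and does not need weak adjustors. Theorem~\ref{thm:power} and Corollary~\ref{cor:plan} pass from the non-centrality parameter to the actual power of the test. Theorem~\ref{thm:impossible} shows that the design restrictions in this last step cannot simply be dropped.

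\section{Measures of effect size}

\subsection{Motivation and intuition}

Take Poisson regression with a log link and no adjustors. Let the linear predictor $\eta$ have a small standard deviation $s$ and skewness $\gamma$, and let $\mu=e^\eta$. The non-centrality parameter per observation is
\[
\E[Y]\,s^2\{1+\gamma s+\cO(s^2)\}.
\]
An effect size based on $s$ misses the term $\gamma s$. On the mean scale, however,
\[
\var(\mu)/\E[Y]=\E[Y]\,s^2\{1+\gamma s+\cO(s^2)\}.
\]
A second moment on the right scale therefore contains exactly the skewness correction that is needed. A general GLM has three natural scales, those of the linear predictor, the mean and the canonical parameter. We will use one second moment from each.

\subsection{Definition and interpretation}

Let $\bX$ be a $p$-dimensional predictor and $\bZ$ a vector of adjustors that includes the constant $1$. A \emph{design} is a distribution for $(\bX,\bZ)$. Given these covariates, $Y$ has density $\exp\{y\theta-b(\theta)+c(y)\}$, mean $\mu$ and variance $v=v(\mu)$, with
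\[
g(\mu)=\eta=\bX'\bbe+\bZ'\blam .
\]
We regard $\mu$ and $\theta$ as functions of $\eta$ and write dots for their derivatives. We assume that both are four times continuously differentiable and that $\dot\mu\ne0$. Then $\dot\theta=\dot\mu/v$, and the GLM weight is $w=\dot\mu^2/v=\dot\mu\dot\theta$. Its derivative has two parts:
\[
\dot w=w_\mu+w_\theta,\qquad w_\mu:=\ddot\mu\dot\theta,\qquad w_\theta:=\dot\mu\ddot\theta .
\]
Throughout, $\E[w(\|\bX\|^2+\|\bZ\|^2)]$ is finite and $\E[w\bZ\bZ']$ is invertible.

Let $\eta_z$ be the $w$-weighted least squares projection of $\eta$ onto $\bZ$, and put
\[
U:=\eta-\eta_z=\bbe'(\bX-A\bZ),\qquad A:=\E[w\bX\bZ']\,\E[w\bZ\bZ']^{-1}.
\]
The two measures of \citet{cochran} lead to the quantities
\[
f_\phi^2:=w_1\phi^2/4,\qquad f_R^2:=\E\big[\{\mu-g^{-1}(\eta_z)\}^2/v\big],
\]
where $\phi:=2\sd(U)$ and $w_1$ is the weight at $\eta=g(\E[Y])$.

Our measures compare the full model with the ordinary population fit of the model without $\bX$, as used by \citet{self}. This fit is a linear predictor $\eta_0=\bZ'\blam_0$ that solves the score equation
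\begin{equation}\label{eq:score}
\E[\dot\theta_0(\mu-\mu_0)\bZ]=0 .
\end{equation}
A subscript $0$ means evaluation at $\eta_0$. Define
\[
f_\eta^2:=\E[w_0(\eta-\eta_0)^2],\qquad
f_\mu^2:=\E[(\mu-\mu_0)^2/v_0],\qquad
f_\theta^2:=\E[v_0(\theta-\theta_0)^2],
\]
and
\[
f_S^2:=f_\mu^2+f_\theta^2-f_\eta^2 .
\]
For a canonical link, $f_\theta^2=f_\eta^2$, so $f_S^2=f_\mu^2$. This is a Pearson-type effect size in the tradition of \citet{cohen}. Without adjustors, $\mu_0=\E[Y]$ and $f_\mu^2=\var(\mu)/v(\E[Y])$. For a binary outcome this is the ordinary $R^2$, namely $\var(\mu)/\var(Y)$.

\section{Power and sample size}

\subsection{A review of Wald tests}

The information for $\bbe$ in one observation, adjusted for $\blam$, is $\Ib=\E[w(\bX-A\bZ)(\bX-A\bZ)']$. From $n$ independent observations we form the Wald statistic $W=n\hat\bbe'\hat{\mathcal I}_{\bbe|\blam}\hat\bbe$. Here $\hat{\mathcal I}_{\bbe|\blam}$ uses sample averages and fitted weights. The estimate is the root of the likelihood equations nearest the true coefficients, which is the maximum likelihood estimate when the log-likelihood is concave. The test rejects $\bbe=0$ when $W>x_\alpha$, the upper $\alpha$ quantile of $\chi^2_p$.

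We call $\pi_n:=\PR(W>x_\alpha)$ the \emph{actual power}. Its usual approximation is $\Pi(nf^2)$, where
\[
\Pi(\nu):=\PR\{\chi^2_p(\nu)>x_\alpha\},\qquad f^2:=\bbe'\Ib\bbe=\E[wU^2].
\]
As in \citet{cochran}, the relative error of $f_\phi^2$ is $\re_\phi:=(f^2-f_\phi^2)/f_\phi^2$. We define $\re_R$ and $\re_S$ in the same way.

\subsection{Proposed power and sample size calculations}

Let $\psi_j=\psi_j(\nu)$ be the density of $\chi^2_{p+2j}(\nu)$ at $x_\alpha$. Let $\rho=1$ if $p=1$ and $\rho=0$ otherwise. Define
\begin{equation}\label{eq:weights}
a_\mu:=\frac{\psi_1+\psi_2+\psi_3}{3\psi_1}+\frac{\rho\psi_2}{\nu\psi_1},\qquad
a_\theta:=\frac{2\psi_1-\psi_2+2\psi_3}{3\psi_1}+\frac{2\rho\psi_2}{\nu\psi_1}.
\end{equation}
To plan a study with target power $q_*\in(\alpha,1)$:
\begin{enumerate}
\item \textbf{Specify the effect}: Obtain $f_\eta^2$, $f_\mu^2$ and $f_\theta^2$. The first two suffice for a canonical link.
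\item \textbf{Compute the constants}: Solve $\Pi(\nu_*)=q_*$ and evaluate \eqref{eq:weights} at $\nu=\nu_*$.
\item \textbf{Compute the sample size}: Take $n=\lceil\nu_*/f_P^2\rceil$, where
\[
f_P^2:=f_\eta^2+a_\mu(f_\mu^2-f_\eta^2)+a_\theta(f_\theta^2-f_\eta^2).
\]
\end{enumerate}
The constants depend only on $p$, $\alpha$ and $q_*$. For $p=1$, $\alpha=.05$ and $q_*=.8$, they are $a_\mu\approx.687$ and $a_\theta\approx.802$. Setting both to $1$ gives $f_S^2$. We will see that $f_S^2$ is the right combination for approximating $f^2$, while $f_P^2$ is the right one for actual power.

\subsection{Connection to linear regression}

In the normal linear model, $\eta_0=\eta_z$ and the three scales are proportional. Hence $f_\eta^2$, $f_\mu^2$, $f_\theta^2$, $f_S^2$ and $f_P^2$ all equal the classical partial $f^2$.

\section{Approximation error}

\subsection{The optimal bound on relative error}

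We begin with $f_\phi^2$. Write
\[
\bar w:=\E[w],\qquad c_w:=\sd(w)/\bar w,\qquad \varepsilon_w:=\E[(w/w_1-1)^2]^{1/2}.
\]
The kurtosis of $U$ is its fourth standardized moment.

\begin{theorem}\label{thm:phi}
Consider any GLM, design and coefficients with $\E[w^2]<\infty$ and $0<\phi<\infty$. Suppose that $U$ has kurtosis at most $K$. Then
\begin{equation}\label{eq:CK}
|\re_\phi|\le C_K\,\varepsilon_w,\qquad C_K^2:=\frac{K+3+\sqrt{(K-1)(K+3)}}{2},
\end{equation}
and
\begin{equation}\label{eq:range}
\max\big\{0,\;1-c_w\sqrt{K-1}-c_w^2\big\}\;\le\;\frac{f^2}{\bar w\phi^2/4}\;\le\;1+c_w\sqrt{K-1}.
\end{equation}
For every $K\geq1$, the constant $C_K$ is the best possible, even for logistic regression. For Poisson regression with a log link, the ratio in \eqref{eq:range} equals $1+\re_\phi$, and the two sides are its exact infimum and supremum under any given upper bounds on $c_w$ and the kurtosis.
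\end{theorem}

This contains Theorem~1 of \citet{cochran}. Their Assumption~1 states that $\varepsilon_w\le\sqrt M(\delta_\kappa+\delta_\beta)/w_1$, and the moment conditions in their proof keep the kurtosis bounded. Theorem~\ref{thm:phi} needs neither a limit nor their other assumptions. The bound \eqref{eq:range} starts from a covariance decomposition also recorded by \citet{yuan}. Tight bounds on a variance under reweighting, for a fully specified baseline distribution, are studied by \citet{birrell}.

The extremal examples show that both terms in the rate $\delta_\kappa+\delta_\beta$ are needed. The lower bound in \eqref{eq:range} comes from a skewed binary predictor with no adjustors. The upper bound comes from an adjustor that affects both the outcome and the spread of a vanishingly weak predictor. A faster rate therefore requires a different measure.

\subsection{A sequence of local alternatives}

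Fix a design, a vector $\bbe_*\ne0$ and an \emph{arbitrary} vector $\blam_*$. Let
\[
\bbe=\delta\bbe_*,\qquad \delta\downarrow0,\qquad \blam\to\blam_* .
\]
Thus $\delta$ plays the role of $\delta_\beta$. The regime of \citet{cochran} is the case where $\blam_*$ has only an intercept. We take $\blam_0$ to be the solution of \eqref{eq:score} near $\blam$.

\begin{assumption}\label{assm:regular}
The second-moment matrix of $(\bZ,\bX)$ is invertible. The model is defined for all coefficients in a ball around $(\blam_*,0)$, and each moment of $Y$ is bounded on this ball. There is a function $D(\bX,\bZ)$ with finite moments of all orders that bounds $\|\bX\|$, $\|\bZ\|$, $v$, $1/v$, $1/w$ and the absolute values of the first four derivatives of $\mu$ and $\theta$, throughout the ball.
\end{assumption}

This holds in any GLM if the covariates are bounded and not collinear, and $\bZ'\blam_*$ stays in a compact part of the interior of the admissible range of $\eta$. For logistic and Poisson regression it also allows unbounded covariates with an everywhere finite moment generating function, such as normal ones.

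\begin{theorem}\label{thm:second}
Under Assumption~\ref{assm:regular},
\[
|\re_S|=\cO(\delta^2).
\]
Moreover, for each GLM and each compact interval $J$ in the interior of the admissible range of $\eta$, there is a constant $C$ such that
\[
|f^2-f_S^2|\le C\,\E[(\eta-\eta_0)^4]
\]
for all designs and coefficients, in all dimensions, for which $\eta$ and $\eta_0$ take values in $J$.

The rate is optimal. In Poisson regression without adjustors, no function of $\E[Y]$, $f_\eta^2$, $f_\mu^2$ and $f_\theta^2$ has relative error $o(\delta^2)$ uniformly over the distributions of $X$ on $\{-2,\dots,2\}$ that give each point probability at least $1/10$.
\end{theorem}

The error is now quadratic in the predictor effect, whatever the skewness of $\bbe'\bX$, and the adjustors need not be weak. In randomized studies, $f_\eta^2$ can be obtained from $\phi$:

\begin{corollary}\label{cor:phi}
Under Assumption~\ref{assm:regular}, if $\bX$ is independent of $\bZ$, then $f_\eta^2=(\bar w\phi^2/4)\{1+\cO(\delta^2)\}$. If there are no adjustors, then $f_\eta^2=f_\phi^2\{1+\cO(\delta^2)\}$.
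\end{corollary}

For the two most common GLMs we can remove Assumption~\ref{assm:regular} and find the best constant.

\begin{theorem}\label{thm:sharp}
Consider logistic regression, or Poisson regression with a log link, with any design and coefficients. Put $d=\eta-\eta_0$ and $\Delta=\mu-\mu_0$. If $0<\E[\Delta\sinh d]<\infty$, then
\[
\left(\frac{\E[\Delta d]}{\E[\Delta\sinh d]}\right)^2\le\frac{f^2}{f_S^2}\le1 .
\]
In particular, if $|d|\le B$ almost surely, then
\[
-\frac{B^2}{3}\;\le\;\left(\frac{B}{\sinh B}\right)^2-1\;\le\;\re_S\;\le\;0 .
\]
For each $B>0$ and in both models, the two inner bounds are the best possible.
\end{theorem}

For example, suppose that adding $\bX$ changes no one's odds or rate by a factor of more than $1.35$. Then $f_S^2$ is accurate to about $3\%$, for adjustors of any number and strength.

\subsection{The error in actual power}

The quantity that matters in a study is $\pi_n$. Since $n$ has order $\delta^{-2}$, the $n^{-1/2}$ error of the $\chi^2$ approximation is as large as the errors bounded by \citet{cochran}. To account for it, define the leverages
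\[
h_x:=(\bX-A\bZ)'\Ib^{-1}(\bX-A\bZ),\qquad h_z:=\bZ'\E[w\bZ\bZ']^{-1}\bZ,
\]
and the following quantities, each of which is $\cO(\delta)$:
\begin{gather*}
\gamma_\mu:=\E[w_\mu U^3]/f^2,\qquad \gamma_\theta:=\E[w_\theta U^3]/f^2,\\
\Lambda:=(1-\rho)\,\psi_2\,\E[(w_\mu+2w_\theta)Uh_x]-\psi_1\,\E[w_\mu Uh_z].
\end{gather*}

\begin{assumption}\label{assm:lattice}
Either $p\ge2$, or $p=1$ and the score $(Y-\mu)\dot\theta\,(X-A\bZ)$ has a non-lattice distribution under the coefficients $(\blam_*,0)$.
\end{assumption}

For $p=1$, this holds if $Y$ is continuous or if $X$ has a density given $\bZ$. For $p\ge2$, all variables may be discrete.

\begin{theorem}\label{thm:power}
Under Assumption~\ref{assm:regular}, let $\nu=nf^2$ stay bounded away from $0$ and $\infty$. Then $\pi_n=\Pi(\nu)+\cO(\delta)$. If Assumption~\ref{assm:lattice} also holds, then
\[
\pi_n=\Pi(\nu)+\nu\psi_1\big\{(a_\mu-1)\gamma_\mu+(a_\theta-1)\gamma_\theta\big\}+\Lambda+o(\delta),
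\]
with $\psi_j$, $a_\mu$ and $a_\theta$ evaluated at $\nu$.
\end{theorem}

The coefficients agree with those of the classical expansion \citep{cordeiro,lemonte}. What we add here is a proof for random covariates and possibly discrete outcomes. The theorem shows that even planning with the exact $f^2$ generally misses the target by order $\delta$. The measure $f_P^2$ cancels the skewness terms:

\begin{corollary}\label{cor:plan}
Under Assumption~\ref{assm:regular}, the sample size $n=\lceil\nu_*/f_P^2\rceil$ gives $\pi_n=q_*+\cO(\delta)$. If Assumption~\ref{assm:lattice} also holds, then $\pi_n=q_*+\Lambda+o(\delta)$. In that case
\[
\pi_n=q_*+o(\delta)
\]
in each of the following settings, for adjustors of any strength:
\begin{enumerate}
\item[(a)] $p=1$ and $\E[X\mid\bZ]$ is linear in $\bZ$;
\item[(b)] $p=1$ and the link is the identity;
\item[(c)] $\bX$ codes $p+1$ equally likely arms, assigned independently of $\bZ$.
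\end{enumerate}
\end{corollary}

Setting (a) covers a predictor with arbitrary skewness when it is randomized, unadjusted, or adjusted for strata. For instance, take a canonical link, one continuous predictor, no adjustors, $\alpha=.05$ and $q_*=.8$. By Corollary~\ref{cor:phi}, the rule amounts to using the effect size
\[
.313\,f_\phi^2+.687\,\var(\mu)/v(\E[Y]).
\]

One would like this accuracy for every design. That is impossible, because $\Lambda$ depends on covariates that have no effect on the outcome.

\begin{theorem}\label{thm:impossible}
For $p=1$ and for $p=2$, there are two Poisson regression designs with the following properties. Both satisfy Assumptions~\ref{assm:regular} and~\ref{assm:lattice}. They have the same coefficients, the same first and second moments of $(\bX,\bZ)$, and the same joint distribution of $(Y,\eta,\eta_z,\eta_0)$ for every $\delta$. Yet at any common sample size with $nf^2$ bounded away from $0$ and $\infty$, their actual powers differ by at least a constant multiple of $\delta$.
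\end{theorem}

Every effect size in this paper, and $f^2$ itself, is a function of this joint distribution. So the rate $\cO(\delta)$ in Corollary~\ref{cor:plan} is the best that such effect sizes can guarantee across all designs. The proofs are in Supplementary Text~\ref{app:proofs}.

\section{Case study}

We revisit the unadjusted Poisson model of \citet{cochran} for the number of types of mental health treatment received, with education as the predictor. The four groups have sizes $1449$, $1877$, $1362$ and $497$. Their log rate ratios are $0$, $-.072$, $-.271$ and $-.238$, and $\E[Y]=1.49$. From these rounded summaries, $f^2=.01719$, $c_w=.108$, $K=1.45$ and $B=.157$. Table~\ref{tab:case} compares the approximations. The ratio $f_S^2=\var(\mu)/\E[Y]$ reduces the error more than tenfold.

\begin{table}[ht]
\centering
\caption{Approximations to $f^2=.01719$ in the unadjusted Poisson model.}\label{tab:case}
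\smallskip
\begin{tabular}{lccl}
\toprule
\textbf{Measure} & \textbf{Value} & \textbf{Relative error} & \textbf{Guaranteed range}\\
\midrule
$f_\phi^2$ & $.01815$ & $-5.3\%$ & $-8.4\%$ to $7.2\%$ (Theorem~\ref{thm:phi})\\
$f_R^2$ & $.01850$ & $-7.1\%$ & \\
$f_S^2$ & $.01727$ & $-0.45\%$ & $-0.82\%$ to $0$ (Theorem~\ref{thm:sharp})\\
\bottomrule
\end{tabular}
\end{table}

This comparison concerns $f^2$ only. The groups are unequal, so the design is not among settings (a)--(c) of Corollary~\ref{cor:plan}.

\section{Conclusion}

The linear error rate of \citet{cochran} is sharp for their first measure, but it is not a limit on planning from second moments. Combining second moments from three scales removes the leading skewness error and the need for weak adjustors. A different combination does the same for actual power, up to a leverage term that no such effect size can capture.

Some limitations remain. The local results use stronger moment conditions than Theorem~\ref{thm:phi}. We give no rate for the $o(\delta)$ remainder in Theorem~\ref{thm:power}. When $p=1$ and the score is lattice, as can happen in an unadjusted two-arm trial with a binary outcome, we prove only the $\cO(\delta)$ bound on actual power. Finally, we have assumed a correct model with known dispersion, and we have not studied the sample size rule by simulation.

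\newpage
\begin{center}\large\bf Supplementary Text\end{center}
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Detailed derivations}\label{app:derivations}

\noindent\textbf{The non-centrality parameter as a weighted variance.}
By construction $\E[wU\bZ]=0$, and in particular $\E[wU]=0$. Let $T=(U-\E[U])/\sd(U)$. Then
\begin{equation}\label{eq:wvar}
\frac{f^2}{\phi^2/4}=\min_t\E[w(T-t)^2]=\E[wT^2]-\frac{\E[wT]^2}{\bar w}.
\end{equation}
If there are no adjustors and a tilde marks an independent copy, this can be written as
\begin{equation}\label{eq:pair}
f^2=\E[w\tilde w(\eta-\tilde\eta)^2]/(2\bar w).
\end{equation}

\noindent\textbf{An identity for logistic and Poisson regression.}
In both models $w=v=\dot\mu$ and $|\dot w|\le w$. For any two values $\eta$ and $\eta_0$, substituting $\mu=e^\eta/(1+e^\eta)$ or $\mu=e^\eta$ gives
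\begin{equation}\label{eq:sinh}
\mu-\mu_0=2\sqrt{ww_0}\,\sinh\{(\eta-\eta_0)/2\}.
\end{equation}

\noindent\textbf{Derivatives of the power function.}
The Poisson mixture form of the non-central $\chi^2$ distribution gives
\[
\frac{d\Pi}{d\nu}=\psi_1,\qquad \frac{d}{d\nu}\big(e^{\nu/2}\psi_j\big)=\tfrac12e^{\nu/2}\psi_{j+1}.
\]
Fix $\tau,V\in\mathbb R^p$, and put $\nu=\|\tau\|^2$, $u=\tau'V$ and $h=\|V\|^2$. Since $\|\tau+sV\|^2=\nu+2su+s^2h$,
\begin{equation}\label{eq:third}
\frac16\,\frac{d^3}{ds^3}\Pi(\|\tau+sV\|^2)\Big|_{s=0}=\frac{u^3}{3}(\psi_3-2\psi_2+\psi_1)+uh(\psi_2-\psi_1).
\end{equation}
Let $G\sim N(\tau,I_p)$. For a random variable $F$, let $\langle F\rangle$ be $\E[F\mid\|G\|^2=x_\alpha]$ times the density of $\|G\|^2$ at $x_\alpha$. With $y=V'G$, exponential tilting gives
\[
\langle e^{sy}\rangle=e^{(\|\tau+sV\|^2-\nu)/2}\,\psi_0(\|\tau+sV\|^2).
\]
Differentiating at $s=0$,
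\begin{equation}\label{eq:moments}
\langle y\rangle=u\psi_1,\qquad\langle y^2\rangle=h\psi_1+u^2\psi_2,\qquad\langle y^3\rangle=3uh\psi_2+u^3\psi_3 .
\end{equation}

\section{Proof of theorems}\label{app:proofs}

\subsection{Relative error}

\noindent\textbf{Proof of Theorem~\ref{thm:phi}.}
Put $a=\sqrt{K-1}$, so that $\sd(T^2)\le a$. By \eqref{eq:wvar}, the ratio in \eqref{eq:range} equals
\begin{equation}\label{eq:cov}
1+\cov(w/\bar w,T^2)-\cov(w/\bar w,T)^2 .
\end{equation}
The Cauchy--Schwarz inequality now gives \eqref{eq:range}.

For \eqref{eq:CK}, put $r=w/w_1$, so that $1+\re_\phi=\min_t\E[r(T-t)^2]$. Let $m=(a+\sqrt{a^2+4})/2$. Then $m(m-a)=1$, which implies $a+2|t|\le m(1+t^2)$ for all $t$. Also $1+m^2=C_K^2$. Hence
\[
\E[(T-t)^4]=(1+t^2)^2+\var(T^2-2tT)\le(1+t^2)^2+(a+2|t|)^2\le C_K^2(1+t^2)^2 .
\]
By Cauchy--Schwarz,
\[
\big|\E[r(T-t)^2]-(1+t^2)\big|\le C_K\varepsilon_w(1+t^2).
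\]
Taking $t=0$ gives $\re_\phi\le C_K\varepsilon_w$. If $C_K\varepsilon_w\le1$, minimizing over $t$ gives $\re_\phi\ge-C_K\varepsilon_w$. If $C_K\varepsilon_w>1$, that bound holds because $\re_\phi\ge-1$.

To see that $C_K$ is the best constant, take logistic regression with no adjustors and a binary $X$ with $\PR(X=1)=q:=C_K^{-2}$. Its kurtosis is $1/\{q(1-q)\}-3=(m+1/m)^2-3=K$. Let the risk be $1/(2-q)$ when $X=0$, and let it tend to $0$ when $X=1$. Then $\E[Y]\to1-1/(2-q)$, so $w_1$ tends to the weight of the group $X=0$. The weight of the other group tends to $0$. Thus $\varepsilon_w^2\to q$, and $\re_\phi\to-1$ by \eqref{eq:wvar}. It follows that $|\re_\phi|/\varepsilon_w\to C_K$.

In Poisson regression $w=\mu$, so $\bar w=w_1$. Fix a bound $c$ on $c_w$. For the infimum, let $X$ have mean $0$ and take values in the two roots of $x^2+ax-1=0$. Then $\E[X^2]=1$, $\E[X^3]=-a$ and $\E[X^4]=K$. The two values of $\mu=1+cX$ have product $1-ac-c^2$. If this is positive, then $\log\mu$ is affine in $X$ and defines a model with no adjustors. In that model $c_w=c$ and \eqref{eq:cov} equals $1-ac-c^2$. Otherwise, replace $c$ by values that increase to the positive root of $1-ac-c^2$.

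For the supremum when $K>1$, choose a two-valued $Z_1>0$ with $\E[Z_1^2]=1$ and $\sd(Z_1^2)=a$. Take its smaller value so close to $1$ that $r_1:=1+c(Z_1^2-1)/a$ is positive. Let $\bZ=(1,Z_1)'$, let $X$ be $Z_1$ times an independent random sign, and let $\eta=\log r_1+\beta X$. As $\beta\downarrow0$, we have $T\to X$ and $w\to r_1$. So the kurtosis tends to $K$, $c_w$ tends to $c$, and \eqref{eq:cov} tends to $1+ac$. Starting from slightly smaller $K$ and $c$ keeps both constraints satisfied. When $K=1$, use a symmetric binary $X$ with no adjustors and let $\beta\downarrow0$.
\EndPf

\noindent\textbf{Proof of Theorem~\ref{thm:second}.}
Put $d=\eta-\eta_0$. For $\eta,\eta_0\in J$, Taylor's theorem gives
\begin{equation}\label{eq:taylor}
\begin{aligned}
(\mu-\mu_0)^2/v_0&=w_0d^2+w_{\mu,0}\,d^3+\cO(d^4),\\
v_0(\theta-\theta_0)^2&=w_0d^2+w_{\theta,0}\,d^3+\cO(d^4),\\
wd^2&=w_0d^2+(w_{\mu,0}+w_{\theta,0})\,d^3+\cO(d^4).
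\end{aligned}
\end{equation}
The constants depend only on the GLM and $J$. Therefore $f_S^2=\E[wd^2]+\cO(\E[d^4])$.

The weighted projection of $d$ onto $\bZ$ is $\eta_z-\eta_0$, so
\[
\E[wd^2]=f^2+\E[w(\eta_z-\eta_0)^2].
\]
By \eqref{eq:score}, the variable $e:=\dot\theta_0(\mu-\mu_0)/w$ has weighted projection $0$. Thus $\eta_z-\eta_0$ is also the projection of $d-e$, and $d-e=\cO(d^2)$. Hence
\begin{equation}\label{eq:proj}
\E[w(\eta_z-\eta_0)^2]\le\E[w(d-e)^2]=\cO(\E[d^4]).
\end{equation}
This proves the uniform bound.

Now suppose Assumption~\ref{assm:regular} holds. At $\bbe=0$, equation \eqref{eq:score} is solved by $\blam_0=\blam$, with invertible Jacobian $-\E[w\bZ\bZ']$. The implicit function theorem gives $\blam_0-\blam=\cO(\delta)$, and so $|d|\le C\delta D$. The constants in \eqref{eq:taylor} and in $d-e=\cO(d^2)$ are bounded by polynomials in $D$. The same argument therefore gives $f^2-f_S^2=\cO(\delta^4)$. Since $\Ib$ has a positive definite limit, $f^2$ has exact order $\delta^2$. Thus $\re_S=\cO(\delta^2)$.

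We record a consequence for later use. By \eqref{eq:proj}, the variable $d-U=\eta_z-\eta_0$ is a linear function of $\bZ$ with coefficients $\cO(\delta^2)$. So \eqref{eq:taylor} gives
\begin{equation}\label{eq:gam}
f_\mu^2-f_\eta^2=f^2\gamma_\mu+\cO(\delta^4),\qquad f_\theta^2-f_\eta^2=f^2\gamma_\theta+\cO(\delta^4).
\end{equation}

For optimality, let $\eta=\iota+\delta X$. Choose $\iota=\cO(\delta^2)$ so that $\E[e^\eta]=1$ when $X$ is uniform on $\{-2,\dots,2\}$. Let $s\in\mathbb R^5$ be a unit vector orthogonal to the values of $1$, $\eta^2$, $e^\eta$ and $e^{2\eta}$ at the five points. These functions have a non-zero Wronskian at $0$, so their span has a basis of the form $\eta^j+\cO(\eta^4)$, $j=0,\dots,3$. Dividing by $\delta^j$ shows that, up to sign, $s\to(1,-4,6,-4,1)/\sqrt{70}$.

Add $\pm s/10$ to the uniform distribution. Both resulting designs have $\E[Y]=1$ and $\eta_0=0$. They also share $f_\eta^2=f_\theta^2=\E[\eta^2]$ and $f_\mu^2=\var(e^\eta)$. By \eqref{eq:pair} and \eqref{eq:sinh},
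\[
f_\mu^2-f^2=\tfrac12\E\Big[\mu\tilde\mu\Big\{4\sinh^2\frac{\eta-\tilde\eta}{2}-(\eta-\tilde\eta)^2\Big\}\Big]=\frac{\delta^4}{24}\E[(X-\tilde X)^4]+o(\delta^4).
\]
The two limiting distributions share their first three moments but not their fourth. So the two values of $f^2$ differ by exact order $\delta^4$, while each has order $\delta^2$.
\EndPf

\noindent\textbf{Proof of Corollary~\ref{cor:phi}.}
At $\bbe=0$, independence gives $A\bZ=\E[\bX]$ for every $\blam$. Also $A$ is Lipschitz in $\bbe$. Hence $U$ and $d$ each equal $\bbe'(\bX-\E[\bX])$ plus a linear function of $\bZ$ with coefficients $\cO(\delta^2)$. By independence,
\[
\phi^2/4=\var(\bbe'\bX)+\cO(\delta^4),\qquad f_\eta^2=\E[w_0]\var(\bbe'\bX)+\cO(\delta^4),
\]
and $\bar w=\E[w_0]+\E[\dot w_0d]+\cO(\delta^2)=\E[w_0]+\cO(\delta^2)$. Without adjustors, $w_0=w_1$.
\EndPf

\noindent\textbf{Proof of Theorem~\ref{thm:sharp}.}
Here $f_S^2=\E[\Delta^2/w_0]$. By \eqref{eq:sinh},
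\[
f_S^2=\E[4w\sinh^2(d/2)]\ge\E[wd^2]\ge f^2 .
\]
For the lower bound, put $F=\E[\Delta^2/w]$. Equation \eqref{eq:score} reads $\E[\Delta\bZ]=0$, and $d-U$ is linear in $\bZ$. So
\[
\E[\Delta d]^2=\E[\Delta U]^2\le f^2F .
\]
Next, $\Delta$ and $d$ have the same sign, and $|\log(w/w_0)|\le|d|$. Using \eqref{eq:sinh} again,
\[
\frac{\Delta^2}{w_0}+\frac{\Delta^2}{w}=2\Delta\sinh\frac d2\,\Big(\sqrt{\frac{w}{w_0}}+\sqrt{\frac{w_0}{w}}\Big)\le4\Delta\sinh\frac d2\cosh\frac d2=2\Delta\sinh d .
\]
Thus $f_S^2F\le\{(f_S^2+F)/2\}^2\le\E[\Delta\sinh d]^2$. Combining the two estimates proves the lower bound.

If $|d|\le B$, then $\Delta\sinh d\le\Delta d\,\sinh(B)/B$. The outer bound follows from the partial fraction expansion
\[
\frac1{\sinh^2B}=\frac1{B^2}+2\sum_{j\ge1}\frac{B^2-j^2\pi^2}{(B^2+j^2\pi^2)^2}\ge\frac1{B^2}-\frac13 .
\]

For sharpness, take no adjustors and let $\eta$ take the two values $\eta_0\pm B$, with probabilities chosen so that $\E[\mu]=\mu_0$. By \eqref{eq:pair} and \eqref{eq:sinh}, $f^2/f_S^2=(B/\sinh B)^2\,w_0/\bar w$. The factor $w_0/\bar w$ equals $1$ for Poisson regression, and tends to $1$ for logistic regression as $\eta_0\to-\infty$. Shrinking the gap between the two values makes the ratio tend to $1$.
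\EndPf

\subsection{Actual power}

We need two lemmas. The first is an Edgeworth expansion for balls, in a form that allows the summands to change with $n$. Its treatment of discrete distributions follows \citet{esseen}, and its smoothing step uses band-limited majorants in the manner of \citet{colzani}.

\begin{lemma}\label{lem:edge}
For each $n$, let $\xi_{n1},\dots,\xi_{nn}$ be independent and identically distributed in $\mathbb R^p$, with mean $0$, identity covariance and fourth moments bounded in $n$. Put $S_n=n^{-1/2}\sum_i\xi_{ni}$. Let $\Psi_n$ be the signed measure with Fourier transform
\[
e^{-\|t\|^2/2}\Big\{1+\frac{\E[(it'\xi_{n1})^3]}{6\sqrt n}\Big\}.
\]
Uniformly over balls $\cB$ with any centre and with radius in a fixed compact subset of $(0,\infty)$,
\[
\PR(S_n\in\cB)-\Psi_n(\cB)=\cO(n^{-1/2}).
\]
The constant depends only on $p$, the moment bound and the range of radii. The difference is $o(n^{-1/2})$ if $p\ge2$, or if $p=1$ and $\xi_{n1}$ converges in distribution to a non-lattice variable.
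\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:edge}.}
Let $k$ be a Schwartz probability density whose Fourier transform is supported in the unit ball, and let $\tilde k=k*(1+\|\cdot\|)^{-p-1}$. Then $\tilde k$ is integrable, its transform is supported in the unit ball, and $\tilde k(x)\ge c(1+\|x\|)^{-p-1}$ for some $c>0$. Fix $R\ge1$ and put $T=R\sqrt n$. Write $k_T(x)=T^pk(Tx)$, and define $\tilde k_T$ likewise. Let $\sigma$ be surface measure on $\partial\cB$, or counting measure if $p=1$.

At a point $x$ at distance $r$ from $\partial\cB$,
\[
|1_\cB-1_\cB*k_T|(x)\le C(1+Tr)^{-p-1}\le C'T^{-1}(\sigma*\tilde k_T)(x).
\]
The second inequality comes from integrating over a cap of radius $1/T$ around the nearest boundary point. The functions $F_\pm=1_\cB*k_T\pm C'T^{-1}\sigma*\tilde k_T$ therefore satisfy $F_-\le1_\cB\le F_+$ and $\int(F_+-F_-)\le C/T$. Their transforms vanish for $\|t\|>T$. They are at most $C(1+\|t\|)^{-(p+1)/2}$ in modulus, because the transforms of the ball and the sphere decay with exponents $(p+1)/2$ and $(p-1)/2$.

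Let $\chi$ be the characteristic function of $\xi_{n1}$. Since $\Psi_n$ has a bounded density, Fourier inversion gives
\[
|\PR(S_n\in\cB)-\Psi_n(\cB)|\le\frac{C}{R\sqrt n}+C\int_{\|t\|\le T}\frac{|\chi(t/\sqrt n)^n-\hat\Psi_n(t)|}{(1+\|t\|)^{(p+1)/2}}\,dt .
\]
Choose a small $r_0>0$, depending on $p$ and the moment bound. For $\|t\|\le r_0\sqrt n$, expanding $\log\chi$ bounds the numerator by $Cn^{-1}(1+\|t\|)^6e^{-\|t\|^2/4}$. This range contributes $\cO(1/n)$. On the remaining range, $\hat\Psi_n$ is exponentially small, and $\chi^n$ contributes at most
\begin{equation}\label{eq:tail}
Cn^{-(p+1)/4}\,n^{p/2}\int_{r_0\le\|u\|\le R}|\chi(u)|^n\,du .
\end{equation}

The function $\chi_*=|\chi|^{2\lfloor n/2\rfloor}$ is a characteristic function and dominates $|\chi|^n$. Let $\omega$ be the self-convolution of the indicator of $\{\|u\|\le r_0/2\}$. Since $\hat\omega\ge0$, for every $u_0$ we have
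\[
\int\omega(u-u_0)\chi_*(u)\,du\le\int\omega(u)\chi_*(u)\,du\le Cn^{-p/2}.
\]
Covering $\{\|u\|\le R\}$ by finitely many small balls bounds \eqref{eq:tail} by $C_Rn^{-(p+1)/4}$. With $R=1$, this proves the first claim.

If $p\ge2$, this bound is $o(n^{-1/2})$. In the non-lattice case, $|\chi|$ is eventually bounded away from $1$ on $r_0\le|u|\le R$, so \eqref{eq:tail} is exponentially small. In both cases, let $n\to\infty$ and then $R\to\infty$.
\EndPf

The second lemma adds a small polynomial perturbation. It places no smoothness or rank condition on the extra variables that enter the perturbation.

\begin{lemma}\label{lem:perturb}
In the setting of Lemma~\ref{lem:edge}, let the pairs $(\xi_{ni},\zeta_{ni})$ be independent and identically distributed in $i$, with mean $0$. Suppose that they converge in distribution and that each of their moments is bounded in $n$. Put $\Sigma_n=n^{-1/2}\sum_i(\xi_{ni},\zeta_{ni})$, and let $\Sigma$ be its normal limit, with first block $S$. Let $\tau_n\to\tau$, and let $Q_n$ be polynomials of degree at most $3$ whose coefficients converge to those of $Q$. Suppose that
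\[
W_n=\|\tau_n+S_n\|^2+n^{-1/2}Q_n(\Sigma_n)+r_n,\qquad\PR(|r_n|>n^{-3/4})=\cO(1/n).
\]
Then
\[
\PR(W_n>x_\alpha)-\PR(\|\tau_n+S_n\|^2>x_\alpha)=\cO(n^{-1/2}).
\]
If $p\ge2$ or the limit of $\xi_{n1}$ is non-lattice, this difference equals $n^{-1/2}\langle Q(\Sigma)\rangle+o(n^{-1/2})$, where $\langle\cdot\rangle$ is defined with $G=\tau+S$.
\end{lemma}

\noindent\textbf{Proof of Lemma~\ref{lem:perturb}.}
Put $\Gamma=\|\tau_n+S_n\|^2-x_\alpha$ and fix $\epsilon\in(0,1/2)$. Write $\Sigma_n=\Sigma^a+\Sigma^b$, where $\Sigma^b$ collects the last $\lfloor\epsilon n\rfloor$ terms. Put $N=1+\|\Sigma^a\|+\|\Sigma^b\|$. Constants denoted by $C$, $C_0$ and $C_1$ do not depend on $\epsilon$.

Split $\Sigma^a$ into two halves, so that there are three blocks of terms. At least $n/3$ terms lie outside each block. Applying Lemma~\ref{lem:edge} to those terms gives
\begin{equation}\label{eq:anti}
\PR(|\Gamma|\le t\mid\text{any one block})\le C(t+n^{-1/2}),\qquad t>0.
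\end{equation}
Each block sum has a bounded fourth moment. Hence, for $s\ge1$,
\[
\PR(|\Gamma|\le t,\ N\ge s)\le C(t+n^{-1/2})s^{-4}.
\]
Let $\mathcal E=\{|\Gamma|\le C_0N^3/\sqrt n\}$ for a large constant $C_0$. Summing over dyadic ranges of $N$,
\[
\PR(\mathcal E,\ N\ge s)\le C/(s\sqrt n).
\]
Outside $\mathcal E$ and $\{|r_n|>n^{-3/4}\}$, the events $W_n>x_\alpha$ and $\Gamma>0$ coincide. Taking $s=1$ proves the first claim.

Chebyshev's inequality gives $\PR(\|\Sigma^b\|>\epsilon^{1/4})\le C\sqrt\epsilon$. Use the last display for $N\ge s$ and \eqref{eq:anti} for $N<s$. With $s=\epsilon^{-1/8}$,
\[
\PR(\mathcal E,\ \|\Sigma^b\|>\epsilon^{1/4})\le C(s^{-1}+s^3\sqrt\epsilon)/\sqrt n\le C\epsilon^{1/8}/\sqrt n .
\]
Define $Q_\pm(z)=Q(z)\pm C_1\epsilon^{1/4}(1+\|z\|)^3$. For a suitable $C_1$ and large $n$, the conditions $\|\Sigma^b\|\le\epsilon^{1/4}$ and $|r_n|\le n^{-3/4}$ imply
\[
Q_-(\Sigma^a)\le Q_n(\Sigma_n)+\sqrt n\,r_n\le Q_+(\Sigma^a).
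\]
We may take $C_0$ so large that, outside $\mathcal E$, adding $n^{-1/2}Q_\pm(\Sigma^a)$ does not change the sign of $\Gamma$. Up to an error $C\epsilon^{1/8}/\sqrt n+\cO(1/n)$, the probability $\PR(W_n>x_\alpha)$ thus lies between the two numbers
\[
P_\pm:=\PR\{\Gamma+n^{-1/2}Q_\pm(\Sigma^a)>0\}.
\]

Now condition on $\Sigma^a$, with first block $S^a$. We may assume $\|\Sigma^a\|\le n^{1/20}$, since this fails with probability $\cO(1/n)$. Apply Lemma~\ref{lem:edge} to the last block and to the two concentric balls that define $P_\pm$ and $\PR(\Gamma>0)$. On the shell between these balls, the cubic term of the Edgeworth measure contributes $\cO(|Q_\pm|/n)$. The difference of the conditional probabilities is therefore
\[
n^{-1/2}Q_\pm(\Sigma^a)\,\ell_\epsilon(\tau_n+S^a)+o(n^{-1/2}),
\]
uniformly in $\Sigma^a$. Here $\ell_\epsilon(z)$ is the density at $x_\alpha$ of the squared norm of a $N(z,\epsilon I_p)$ vector. This function is bounded and continuous. By the central limit theorem and uniform integrability,
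\[
\sqrt n\,\{P_\pm-\PR(\Gamma>0)\}\to\E\big[Q_\pm(\sqrt{1-\epsilon}\,\Sigma)\,\ell_\epsilon(\tau+\sqrt{1-\epsilon}\,S)\big].
\]

To evaluate the limit, let $m_\epsilon(z)$ be the density of $\tau+\sqrt{1-\epsilon}\,S$ at $z$ times the conditional mean of $Q_\pm(\sqrt{1-\epsilon}\,\Sigma)$ given that value. The right side is $(2\sqrt{x_\alpha})^{-1}$ times the integral, over the sphere $\|z\|^2=x_\alpha$, of the convolution of $m_\epsilon$ with the $N(0,\epsilon I_p)$ density. As $\epsilon\to0$, $m_\epsilon$ converges uniformly to the bounded, uniformly continuous function $m_0$. So the right side tends to $\langle Q(\Sigma)\rangle$ for both signs.
\EndPf

\noindent\textbf{Proof of Theorem~\ref{thm:power}.}
We may pass to a subsequence along which $\nu$ converges. Note that $n^{-1/2}$ has exact order $\delta$. Standardize the covariates as $V=(V_z',V_x')'$, where
\[
V_z=\E[w\bZ\bZ']^{-1/2}\bZ,\qquad V_x=\Ib^{-1/2}(\bX-A\bZ).
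\]
This does not change $W$, and $\E[wVV']=I$. The coefficient of $V_x$ is $\tau/\sqrt n$, where $\tau=\sqrt n\,\Ib^{1/2}\bbe$ converges. We have
\[
\|\tau\|^2=\nu,\qquad u:=\tau'V_x=\sqrt n\,U,\qquad\|V_x\|^2=h_x,\qquad\|V_z\|^2=h_z .
\]

\emph{Expansion of the statistic.} Define
\begin{gather*}
S=n^{-1/2}\sum_i(Y_i-\mu_i)\dot\theta_iV_i,\\
H_1=n^{-1/2}\sum_i(w_iV_iV_i'-I),\qquad H_2=n^{-1/2}\sum_i(Y_i-\mu_i)\ddot\theta_iV_iV_i' .
\end{gather*}
Split $S$ into blocks $S_z$ and $S_x$. Below, $\E_V$ averages over a fresh copy of the covariates with everything else held fixed.

The first two derivatives of the log-likelihood in $\eta$ are $(Y-\mu)\dot\theta$ and $-w+(Y-\mu)\ddot\theta$. The third has conditional mean $-(w_\mu+2w_\theta)$. Let $L=n^{1/100}$. By Assumption~\ref{assm:regular} and Markov's inequality for high moments, the following holds with probability $1-\cO(1/n)$. The centred, normalized sums in the Taylor expansions of the score and the information are at most $L$, and the sample means of the envelopes of the remainders are bounded.

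On this event, shift the true coefficients by $t/\sqrt n$ with $\|t\|\le L^2$. The normalized score becomes
\[
S-t+n^{-1/2}\Big\{(H_2-H_1)t-\tfrac12\E_V[(w_\mu+2w_\theta)V(V't)^2]\Big\}+\cO\{L(1+\|t\|)^3/n\}.
\]
For large $n$, the map that adds $t$ to this score is a contraction of the ball $\|t\|\le L^2$. So there is a unique root $\hat t$ in the ball, and
\[
\hat t=S+n^{-1/2}\Big\{(H_2-H_1)S-\tfrac12\E_V[(w_\mu+2w_\theta)V(V'S)^2]\Big\}+\cO(L^4/n).
\]
The estimated information matrix is
\[
I+n^{-1/2}\big\{H_1+\E_V[(w_\mu+w_\theta)VV'(V'S)]\big\}+\cO(L^4/n).
\]
Its Schur complement differs from its $x$ block by $\cO(L^2/n)$. Put $G=\tau+S_x$, padded with zeros in the $z$ block, and $y=V'G$. Then $W=\|G\|^2+n^{-1/2}Q_n+\cO(L^{10}/n)$, where
\[
Q_n=2G'(H_2-H_1)S+G'H_1G-\E_V[(w_\mu+2w_\theta)\,y\,(V'S)^2]+\E_V[(w_\mu+w_\theta)\,y^2\,V'S].
\]
Lemmas~\ref{lem:edge} and~\ref{lem:perturb} apply with $\xi=(Y-\mu)\dot\theta V_x$ and $\Sigma_n=(S_x,S_z,H_1,H_2)$. They give $\pi_n=\Pi(\nu)+\cO(n^{-1/2})$, which is the first claim.

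\emph{The perturbation term.} Suppose Assumption~\ref{assm:lattice} holds. All the coefficients below converge, so using their current values in place of their limits changes $\pi_n$ by $o(n^{-1/2})$.

The matrix $H_1$ is uncorrelated with $S$. Since $v\dot\theta\ddot\theta=w_\theta$, the normal limit satisfies
\[
\E[H_1\mid S]=0,\qquad\E[H_2\mid S]=\E_V[w_\theta VV'(V'S)].
\]
Hence
\[
\E[Q\mid S]=\E_V\big[-w_\mu\,y\,(V'S)^2+(w_\mu+w_\theta)\,y^2\,V'S\big].
\]
Now $V'S=y-u+V_z'S_z$, and $S_z$ is standard normal and independent of $S_x$. So
\[
\E[Q\mid S_x]=\E_V\big[w_\mu(y^2u-yu^2-yh_z)+w_\theta(y^3-y^2u)\big].
\]
By \eqref{eq:moments},
\begin{align*}
\langle Q\rangle={}&\E\big[w_\mu\{u^3(\psi_2-\psi_1)+uh_x\psi_1-uh_z\psi_1\}\big]\\
&+\E\big[w_\theta\{u^3(\psi_3-\psi_2)+uh_x(3\psi_2-\psi_1)\}\big].
\end{align*}

\emph{The Edgeworth term.} Differentiating $\mu=b'(\theta)$ twice in $\eta$ shows that
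\[
\E[(Y-\mu)^3\dot\theta^3\mid\bX,\bZ]=w_\mu-w_\theta .
\]
By Lemma~\ref{lem:edge} and \eqref{eq:third},
\[
\sqrt n\,\{\PR(\|G\|^2>x_\alpha)-\Pi(\nu)\}=\E\Big[(w_\mu-w_\theta)\Big\{\frac{u^3}{3}(\psi_3-2\psi_2+\psi_1)+uh_x(\psi_2-\psi_1)\Big\}\Big]+o(1).
\]

Add the two terms, and use $u/\sqrt n=U$ and $u^3/\sqrt n=\nu U^3/f^2$. This gives
\begin{align*}
\pi_n-\Pi(\nu)={}&\frac\nu3(\psi_3+\psi_2-2\psi_1)\gamma_\mu+\frac\nu3(2\psi_3-\psi_2-\psi_1)\gamma_\theta\\
&+\psi_2\,\E[(w_\mu+2w_\theta)Uh_x]-\psi_1\,\E[w_\mu Uh_z]+o(\delta).
\end{align*}
If $p=1$, then $h_x=U^2/f^2$, and the third term equals $\psi_2(\gamma_\mu+2\gamma_\theta)$. For every $p$, comparison with \eqref{eq:weights} gives the stated expansion.
\EndPf

\noindent\textbf{Proof of Corollary~\ref{cor:plan}.}
By Theorem~\ref{thm:second} and \eqref{eq:gam},
\[
f_P^2=f^2\{1+(a_\mu-1)\gamma_\mu+(a_\theta-1)\gamma_\theta+\cO(\delta^2)\}.
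\]
Rounding $n$ changes $nf^2$ by $\cO(\delta^2)$. Since $d\Pi/d\nu=\psi_1$,
\[
\Pi(nf^2)=q_*-\nu_*\psi_1\{(a_\mu-1)\gamma_\mu+(a_\theta-1)\gamma_\theta\}+\cO(\delta^2).
\]
Substituting into Theorem~\ref{thm:power} proves the first two claims.

In setting (b), $\rho=1$ and $w_\mu=0$, so $\Lambda=0$. In the other settings, dominated convergence shows that $\Lambda/\delta$ tends to the same expression evaluated at $(\blam_*,0)$, with $U$ replaced by $U_*=\bbe_*'(\bX-A\bZ)$. At these coefficients, $w$, $w_\mu$, $w_\theta$ and $h_z$ are functions of $\bZ$. In (a) and (c), $\E[\bX\mid\bZ]$ is linear, so it equals $A\bZ$ and $\E[U_*\mid\bZ]=0$. The term in $h_z$ therefore vanishes. The term in $h_x$ is absent in (a). In (c), $h_x$ is constant by the symmetry of the arms, so that term vanishes too.
\EndPf

\noindent\textbf{Proof of Theorem~\ref{thm:impossible}.}
Let $X_1$ be uniform on $[-1,1]$, and let $Y$ be Poisson with $\log\mu=\delta X_1$. Let $s$ be an independent random sign. For $t\in\{0,1\}$, define an extra covariate
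\[
C_t=s\sqrt{1+tX_1},
\]
with coefficient $0$. Use it as an adjustor to get $p=1$, or as a second predictor to get $p=2$. Both assumptions hold, because the covariates are bounded and $(Y-1)X_1$ is non-lattice.

For both values of $t$, $\E[C_t^2]=1$ and $C_t$ is orthogonal to every function of $X_1$. So the first two moments of the covariates do not depend on $t$. Neither does the distribution of $(Y,\eta,\eta_z,\eta_0)$, and hence neither do $f^2$, $\gamma_\mu$ and $\gamma_\theta$.

The only difference is the contribution $C_t^2/\E[wC_t^2]$ to $h_z$ or to $h_x$. Here $w_\mu=w$, $w_\theta=0$ and $U=\delta X_1+\cO(\delta^2)$, so
\[
\E[w_\mu UC_t^2]/\E[wC_t^2]=t\delta/3+\cO(\delta^2).
\]
By Theorem~\ref{thm:power}, the two powers differ by $-\psi_1\delta/3+o(\delta)$ when $p=1$, and by $\psi_2\delta/3+o(\delta)$ when $p=2$.
\EndPf

\begin{thebibliography}{99}

\bibitem[Birrell(2020)]{birrell}
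Birrell, J. (2020). Distributionally robust variance minimization: tight variance bounds over $f$-divergence neighborhoods. arXiv:2009.09264.

\bibitem[Cochran et~al.(2025)]{cochran}
Cochran, A.~L., Yuan, S. and Rathouz, P.~J. (2025). General measures of effect size to calculate power and sample size for Wald tests with generalized linear models. arXiv:2506.22324.

\bibitem[Cohen(1988)]{cohen}
Cohen, J. (1988). \emph{Statistical Power Analysis for the Behavioral Sciences}, 2nd ed. Lawrence Erlbaum.

\bibitem[Colzani et~al.(2011)]{colzani}
Colzani, L., Gigante, G. and Travaglini, G. (2011). Trigonometric approximation and a general form of the Erd\H{o}s Tur\'an inequality. \emph{Transactions of the American Mathematical Society} 363, 1101--1123.

\bibitem[Cordeiro et~al.(1994)]{cordeiro}
Cordeiro, G.~M., Botter, D.~A. and Ferrari, S.~L.~P. (1994). Nonnull asymptotic distributions of three classic criteria in generalised linear models. \emph{Biometrika} 81, 709--720.

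\bibitem[Esseen(1945)]{esseen}
Esseen, C.-G. (1945). Fourier analysis of distribution functions. \emph{Acta Mathematica} 77, 1--125.

\bibitem[Gatsonis and Sampson(1989)]{gatsonis}
Gatsonis, C. and Sampson, A.~R. (1989). Multiple correlation: exact power and sample size calculations. \emph{Psychological Bulletin} 106, 516--524.

\bibitem[Hayakawa(1975)]{hayakawa}
Hayakawa, T. (1975). The likelihood ratio criterion for a composite hypothesis under a local alternative. \emph{Biometrika} 62, 451--460.

\bibitem[Lemonte and Ferrari(2011)]{lemonte}
Lemonte, A.~J. and Ferrari, S.~L.~P. (2011). Local power of the LR, Wald, score and gradient tests in dispersion models. arXiv:1102.4371.

\bibitem[Lyles et~al.(2007)]{lyles}
Lyles, R.~H., Lin, H.-M. and Williamson, J.~M. (2007). A practical approach to computing power for generalized linear models with nominal, count, or ordinal responses. \emph{Statistics in Medicine} 26, 1632--1648.

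\bibitem[Self and Mauritsen(1988)]{self}
Self, S.~G. and Mauritsen, R.~H. (1988). Power/sample size calculations for generalized linear models. \emph{Biometrics} 44, 79--86.

\bibitem[Shieh(2005)]{shieh}
Shieh, G. (2005). On power and sample size calculations for Wald tests in generalized linear models. \emph{Journal of Statistical Planning and Inference} 128, 43--59.

\bibitem[Signorini(1991)]{signorini}
Signorini, D.~F. (1991). Sample size for Poisson regression. \emph{Biometrika} 78, 446--450.

\bibitem[Tang et~al.(2020)]{tang}
Tang, Y., Zhu, L. and Gu, J. (2020). An improved sample size calculation method for score tests in generalized linear models. arXiv:2006.13104.

\bibitem[Whittemore(1981)]{whittemore}
Whittemore, A.~S. (1981). Sample size for logistic regression with small response probability. \emph{Journal of the American Statistical Association} 76, 27--32.

\bibitem[Yuan et~al.(2026)]{yuan}
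Yuan, S., Cochran, A. and Rathouz, P. (2026). Robust power and sample size calculations in quasi-likelihood models: methods and practice. arXiv:2603.00734.

\end{thebibliography}

\end{document}
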